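\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact bandwidth limits for the stabilization of intracavity frequency-doubled lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The intensity fluctuations of an intracavity frequency-doubled laser can be suppressed by feeding the two polarized infrared intensities back to the pump, but only up to a pump power set by the bandwidth of the loop. The required bandwidth has been estimated to grow like the square root of the pump power. We determine it exactly for the rate equations. First we give a necessary and sufficient condition for proportional feedback through one low-pass filter. It reveals a critical pump power beyond which the required cutoff is of the order of the squared relaxation frequency divided by the damping rate, so that the estimate fails by an unbounded factor. We then show that a cascade of low-pass stages removes the limit. It locally stabilizes the steady state at any pump power and with any prescribed cutoff, also for generic nonidentical modes. Its threshold is obtained in closed form and is optimal among all linear filters of the same order whose poles are no faster.
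\end{abstract}

\maketitle

A nonlinear crystal inside the resonator turns a diode-pumped solid-state laser into an efficient source of green light. If a few longitudinal modes oscillate, however, sum frequency generation couples them and can destabilize the steady state. This is the \emph{green problem} \cite{baer1986}. It can be avoided by changing the optics \cite{oka1988,james1990} or by operating on hundreds of modes \cite{baer2026}. Electronic feedback is attractive because it leaves a compact resonator as it is.

Roy et al.\ stabilized periodic orbits of such a laser by occasional proportional feedback \cite{roy1992}. Pyragas et al.\ showed that, for identical modes and an infinitely fast loop, the steady state can be stabilized by feeding the sum intensities $s_x$ and $s_y$ of the two polarizations back to the pump \cite{pyragas2000}. Experiments followed \cite{schenck2001,lange}. Lange et al.\ \cite{lange} lost control at about 2.2 times the threshold pump power. They explained this by the 300\,kHz cutoff of their loop and computed stability domains for a model with one low-pass filter. From the growth of the relaxation frequency they estimated that a hundredfold pump power calls for a tenfold bandwidth. Later work introduced multiple delays and notch filters \cite{ahlborn2004,ahlborn2006} and other optoelectronic schemes \cite{khandokhin2007}. To our knowledge, no necessary and sufficient condition on the bandwidth has been given.

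In this letter we derive such conditions for the feedback $u=v_1$ generated by $r$ low-pass stages with a common cutoff $\omega$,
\begin{align}
\dot v_j=\omega\big[&k_x^{(j)}(s_x^0-s_x)+k_y^{(j)}(s_y^0-s_y)\nonumber\\
&+v_{j+1}-v_j\big],\qquad j=1,\dots,r. \label{loop}
\end{align}
Here $v_{r+1}=0$, and $s_x^0,s_y^0$ are the steady values. For $r=1$ this is the loop of Ref.~\cite{lange}. For larger $r$ every signal still reaches the pump through that same filter. We obtain (A) an exact criterion for $r=1$, (B) the critical pump power that this criterion implies, and (C) the exact threshold of the cascade, which tends to zero as stages are added. The tools are classical: the Hermite--Biehler theorem \cite{gantmacher}, familiar from the design of low-order controllers \cite{datta}, and pole placement by a dynamic compensator \cite{brasch}. Stabilization of a polynomial under one affine constraint on its coefficients was solved in Ref.~\cite{blondel}. The case $r=1$ has three such constraints.

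We use the rate equations of Ref.~\cite{james1990} for $m$ modes polarized along $x$ and $n$ modes along $y$, with $N=m+n$. With time in units of the fluorescence lifetime $\tau_f$, they read
\begin{equation}
\begin{aligned}
\dot I_k&=I_k\Big(G_k-\kappa_k-\epsilon\sum_j M_{kj}I_j\Big),\\
\dot G_k&=\gamma_k(w+u)-\Gamma_kG_k,
\end{aligned}\label{model}
\end{equation}
where $\Gamma_k=1+bI_k+\beta\sum_jI_j$ and $b=1-\beta$. The variables $I_k$ and $G_k$ are the intensity and gain of mode $k$. Its loss rate is $\kappa_k$ and its pump efficiency is $\gamma_k>0$. The relative pump power is $w$, the cross saturation is $0<\beta<1$, and $\epsilon$ measures the nonlinear conversion. The crystal orientation enters through $g\in[0,1]$: $M_{kk}=g/2$, while $M_{kj}=g$ for distinct modes of equal polarization and $M_{kj}=1-g$ for orthogonal ones. Pure sum frequency generation, as in Ref.~\cite{lange}, is $g=0$.

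We consider any steady state in which all $N$ modes lase, and write $X=s_x^0$, $Y=s_y^0$ and
\[
c=\epsilon\sqrt{XY}.
\]
We call the state stabilized if the characteristic polynomial of the closed loop is Hurwitz, that is, if all its roots have negative real part. The state is then locally exponentially stable for the nonlinear equations.

The linear response of the laser is $\delta s_*=Q_*(\lambda)u/\Delta(\lambda)$, with $*=x,y$. Here
\[
\Delta=\lambda^{D+2}+d_1\lambda^{D+1}+d_2\lambda^{D}+\dots
\]
is the characteristic polynomial of the free laser, and $D=2N-2$. The coefficient $d_1$ is minus the trace of the Jacobian and is positive. The pump acts on the intensities only through the gains. Hence $Q_*$ has degree exactly $D$, its leading coefficient being the sum of $\gamma_kI_k$ over that polarization. Equation~(\ref{loop}) gives $u=-(p_x\delta s_x+p_y\delta s_y)/R$, with $R=(\lambda+\omega)^r$ and $p_*=\sum_jk_*^{(j)}\omega^j(\lambda+\omega)^{r-j}$. The $p_*$ are arbitrary real polynomials of degree below $r$. The closed loop has the characteristic polynomial
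\begin{equation}
F=R\Delta+p_xQ_x+p_yQ_y. \label{F}
\end{equation}
Let $1,a_1,a_2,\dots$ be its coefficients in descending order. The feedback terms do not reach the first three, so
\begin{equation}
\begin{aligned}
a_1&=r\omega+d_1,\\
a_2&=\tfrac12r(r-1)\omega^2+rd_1\omega+d_2
\end{aligned}\label{a12}
\end{equation}
for all gains. A Hurwitz polynomial has positive coefficients, so $a_2>0$ is always necessary.

We begin with the identical modes of Refs.~\cite{pyragas2000,lange}: $\kappa_k=\gamma_k=\kappa$ and $g=0$. We take $1\le m<n$, since for $m=n$ the pump does not couple linearly to $s_x-s_y$ in the symmetric state. We also assume $2\le\epsilon<\kappa b/n$, which holds in the regime of the green problem. Put $\beta_j=\beta+b/j$. In a steady state all modes of one polarization have the same gain, and hence the same intensity. One has
\begin{equation}
\begin{gathered}
G_x=\kappa+\epsilon Y,\qquad \Gamma_x=1+\beta_mX+\beta Y,\\
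G_y=\kappa+\epsilon X,\qquad \Gamma_y=1+\beta X+\beta_nY,\\
\kappa w=G_x\Gamma_x=G_y\Gamma_y.
\end{gathered}\label{steady}
\end{equation}
With $h_j=\kappa b/(j\epsilon)-1$, so that $h_m>h_n>0$, the last equality is equivalent to
\begin{equation}
h_nY-h_mX=T\equiv\beta(Y^2-X^2)+(\beta_m-\beta_n)XY. \label{T}
\end{equation}
If $X<Y$, the right side shows that $T>0$. If $X\ge Y$, the left side shows that $T<0$, which excludes $X=Y$. Thus $T/(Y-X)>0$ in every steady state.

As found in Ref.~\cite{pyragas2000}, the linearized equations for the sums separate from the rest. Differences between $x$ modes obey $\lambda^2+\Gamma_x\lambda+bG_xX/m=0$, and likewise for $y$. They are damped and are not affected by $u$. For identical modes we therefore let $\Delta$, $Q_*$ and $F$ refer to the sums only, so that $D=2$. The mean gain perturbation of the $x$ modes is $\lambda\,\delta s_x/X+\epsilon\,\delta s_y$. Inserting it into the gain equation gives
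\[
\left[\lambda(\lambda+\Gamma_x)/X+\beta_mG_x\right]\delta s_x+l_x\,\delta s_y=\kappa u,
\]
where $l_*=\epsilon(\lambda+\Gamma_*)+\beta G_*$. The equation for $y$ is analogous. Solving the pair yields $Q_x=\kappa Xq_x$ and $Q_y=\kappa Yq_y$, with
\begin{equation}
\begin{aligned}
q_x&=\lambda^2+\Gamma_y\lambda+\beta_nG_yY-Yl_x,\\
q_y&=\lambda^2+\Gamma_x\lambda+\beta_mG_xX-Xl_y,\\
\Delta&=q_xq_y+Yl_xq_y+Xl_yq_x.
\end{aligned}\label{q}
\end{equation}
In particular,
\begin{equation}
\begin{aligned}
d_1&=\Gamma_x+\Gamma_y,\\
d_2&=\Gamma_x\Gamma_y+\beta_mG_xX+\beta_nG_yY-c^2.
\end{aligned}\label{d12}
\end{equation}

The two numerators are closely related. Let $\theta=\Gamma_y/G_x=\Gamma_x/G_y$. For $X<Y$ we have $\Gamma_y\le1+2Y<G_x$, and symmetrically for $X>Y$, so $\theta<1$. Equation~(\ref{steady}) gives $\Gamma_y-\Gamma_x=\theta\epsilon(Y-X)$ and
\begin{align*}
q_x(0)-q_y(0)&=G_y(\Gamma_y-1)-G_x(\Gamma_x-1)\\
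&\quad+\epsilon(X\Gamma_y-Y\Gamma_x)=-\epsilon T.
\end{align*}
Therefore $q_x-q_y=-\epsilon(1-\theta)(Y-X)(\lambda+\sigma)$, where
\begin{equation}
\sigma=\frac{T}{(1-\theta)(Y-X)}>0. \label{sigma}
\end{equation}
With $f_x=\Gamma_y-\epsilon Y$, $f_y=\Gamma_x-\epsilon X$ and $z=q_y(0)-\sigma f_y$, we can write
\begin{equation}
q_*=\lambda^2+z+f_*(\lambda+\sigma),\qquad f_x\ne f_y. \label{span}
\end{equation}

We can now state the criterion for a single stage. Define
\begin{align}
\Phi_0&=(z+\sigma^2)\left[(c^2-\Gamma_x\Gamma_y)\,\omega-W\right],\label{phi0}\\
W&=\sigma f_xf_y+Yf_yl_x(0)+Xf_xl_y(0),\nonumber
\end{align}
and the two convex parabolas
\begin{align*}
\varphi_1(t)&=(z-t)\left[a_1z-\sigma(z-a_2+t)\right],\\
\varphi_2(t)&=(z-t)\left[a_1(z-t)-\sigma(z-a_2+t)\right],
\end{align*}
on $0\le t\le a_2$ and $0\le t\le a_2/2$, respectively. Their values at the ends of these intervals are
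\begin{align*}
V_1&=\varphi_1(0)=\varphi_2(0)=(a_1-\sigma)z^2+\sigma za_2,\\
V_2&=\varphi_1(a_2)=(a_1-\sigma)z(z-a_2),\\
V_3&=\varphi_2(a_2/2)=(a_1-\sigma)(z-a_2/2)^2.
\end{align*}

(A) \emph{For identical modes and $r=1$, stabilizing gains exist if and only if $a_2>0$ and}
\begin{equation}
\min\{\min\varphi_1,\min\varphi_2\}<\Phi_0<\max\{V_1,V_2,V_3\}. \label{crit}
\end{equation}

To prove this, define a linear functional $\Phi$ on polynomials: take the remainder on division by $\lambda^2+z$ and evaluate it at $\lambda=-\sigma$. Among polynomials of degree at most two, the kernel of $\Phi$ is spanned by $\lambda^2+z$ and $\lambda+\sigma$. By Eq.~(\ref{span}) it is also spanned by $q_x$ and $q_y$. The quintics that the gains can produce are therefore exactly the monic ones with the coefficients (\ref{a12}) and with $\Phi(F)=\Phi\big((\lambda+\omega)\Delta\big)$.

This last number is $\Phi_0$. Indeed, Eqs.~(\ref{q}) and (\ref{span}) give, modulo $\lambda^2+z$,
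\[
\Delta\equiv(\lambda+\sigma)\left[(\Gamma_x\Gamma_y-c^2)\lambda+W\right].
\]
For any constants $C_0,C_1$ one has $\Phi\big((\lambda+\sigma)(C_1\lambda+C_0)\big)=-C_1(z+\sigma^2)$. After multiplication by $\lambda+\omega$ and reduction, $C_1=(\Gamma_x\Gamma_y-c^2)\omega+W$, which gives Eq.~(\ref{phi0}).

It remains to find the range of $\Phi$ on the Hurwitz quintics with given $a_1,a_2>0$. Write $F=A(-\lambda^2)+\lambda B(-\lambda^2)$, where $A(\xi)=a_1\xi^2-a_3\xi+a_5$ and $B(\xi)=\xi^2-a_2\xi+a_4$. By the Hermite--Biehler theorem \cite{gantmacher}, $F$ is Hurwitz if and only if the roots $e_i$ of $A$ and $o_i$ of $B$ are real and
\[
0<e_1<o_1<e_2<o_2.
\]
The only constraint on them is $o_1+o_2=a_2$, and
\[
\Phi(F)=a_1(z-e_1)(z-e_2)-\sigma(z-o_1)(z-o_2).
\]
The set of admissible roots is convex, so the range is an interval. The interval is open, because stability survives small changes of $a_5$ and $\partial\Phi/\partial a_5=1$. Its ends are the extrema of $\Phi$ on the closure of the set.

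For fixed $o_1,o_2$, the function $\Phi$ is affine in $e_1\in[0,o_1]$ and in $e_2\in[o_1,o_2]$ separately, so it suffices to examine four corners. The corners $(e_1,e_2)=(0,o_1)$ and $(0,o_2)$ together trace out $\varphi_1$. The corner $(o_1,o_1)$ traces out $\varphi_2$. The corner $(o_1,o_2)$ gives $(a_1-\sigma)(z^2-a_2z+o_1o_2)$, which lies between $V_2$ and $V_3$ since $0\le o_1o_2\le a_2^2/4$. The convex parabolas take their maxima at end points. This proves (A).

The content of Eq.~(\ref{crit}) becomes clear when the cavity decay is fast compared with $1/\tau_f$, as it is in Nd:YAG. Put $\kappa=\Lambda^2$ and $\epsilon=\chi\Lambda$, and let $\Lambda\to\infty$ at fixed $\chi>0$, $w>1$, $\beta$, $m$ and $n$. In the limit Eq.~(\ref{steady}) is a nonsingular linear system for $X$ and $Y$. By the implicit function theorem there is a steady state with $X\simeq mI$ and $Y\simeq nI$, where $I=(w-1)/(b+\beta N)$. Here and below $\simeq$ allows a relative error $O(1/\Lambda)$. The in-phase and antiphase relaxation frequencies are given by
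\[
\Omega_1^2=\kappa(w-1),\qquad \Omega_2^2=\kappa bI.
\]
We assume $\beta N>3b$, which holds whenever $\beta>1/2$, so that $\Omega_1>2\Omega_2$. The frequencies $\Omega_1$, $\Omega_2$ and $c$ are all of order $\Lambda$. But $c$ grows like $w-1$, whereas $\Omega_1$ and $\Omega_2$ grow like its square root. To leading order $c$ overtakes $\Omega_1-\Omega_2$ at
\begin{equation}
w_*=1+\frac{(b+\beta N)\big(\sqrt{b+\beta N}-\sqrt b\,\big)^2}{\chi^2mn}. \label{wstar}
\end{equation}
Set $H=2\epsilon\kappa\beta XY$ and $U_0=\Omega_1^2-\Omega_2^2-c^2$, and define
\begin{equation}
\omega_1=\begin{cases}
\dfrac{4\Omega_2^2H}{U_0^2-4\Omega_2^2c^2},& w<w_*,\\[3mm]
\dfrac{(c+\Omega_2)^2-\Omega_1^2}{2w},& w>w_*.
\end{cases}\label{omega1}
\end{equation}

(B) \emph{Let $w\ne w_*$ and $0<\zeta<1$. For all sufficiently large $\Lambda$, a single stage can stabilize this steady state for every $\omega>(1+\zeta)\omega_1$ and for no $\omega<(1-\zeta)\omega_1$.}

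For the proof, the definitions give $\Gamma_*\simeq w$, $\sigma\simeq w-1$, $z\simeq\Omega_2^2$ and $-W\simeq H$, which is of order $\Lambda^3$. Also $d_2=\Omega_1^2+\Omega_2^2-c^2+O(\Lambda)$. Put $U=a_2-2z=d_1\omega+U_0+O(\Lambda)$. Then, uniformly in $\omega>0$, we have $a_1-\sigma\simeq\omega+w+1$ and
\begin{align}
\Phi_0&\simeq\Omega_2^2(c^2\omega+H)>0,\nonumber\\
\frac{V_1}{\Phi_0}&=\frac{\Omega_2^2\,\omega}{c^2\omega+H}+O(1/\Lambda),\label{r1}\\
\frac{V_3}{\Phi_0}&\simeq\frac{U^2}{4\Omega_2^2}\,\frac{\omega+w+1}{c^2\omega+H}.\label{r3}
\end{align}
The last fraction increases with $\omega$ towards $1/c^2$, because $H>c^2(w+1)$. Since $a_1>\sigma$, we have $V_2\le V_3$. If $U>0$, then $a_2>2z>0$ and $V_2<0<\Phi_0$, so only the upper inequality in Eq.~(\ref{crit}) matters.

Let $w<w_*$. Then $U_0>2\Omega_2(\Omega_1-\Omega_2)$, which exceeds both $2\Omega_2c$ and $2\Omega_2^2$. Hence $U>2\Omega_2^2$ for all $\omega$, and $V_1/\Phi_0$ cannot exceed $V_3/\Phi_0$ by more than $O(1/\Lambda)$. The right side of Eq.~(\ref{r3}) increases with $\omega$. For $\omega$ of order $\Lambda$ it equals $U_0^2\omega/[4\Omega_2^2(c^2\omega+H)]$ up to $O(1/\Lambda)$. This expression crosses unity at $\omega_1$, and at $(1\pm\zeta)\omega_1$ it stays away from unity as $\Lambda\to\infty$. The first case follows.

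Let $w>w_*$. Then $c>\Omega_1-\Omega_2>\Omega_2$, so $V_1<\Phi_0$ by Eq.~(\ref{r1}). Stabilization thus requires $V_3>\Phi_0$, and by Eq.~(\ref{r3}) this requires $|U|\ge2c\Omega_2[1-O(1/\Lambda)]$. Negative $U$ is excluded, because $a_2>0$ means $U>-2z\simeq-2\Omega_2^2$. The resulting lower bound on $U$ is $\omega\ge\omega_1[1-O(1/\Lambda)]$. Conversely, if $\omega>(1+\zeta)\omega_1$, then $H$ is negligible against $c^2\omega$, and $U/(2c\Omega_2)$ exceeds unity by a fixed margin. Hence $V_3>\Phi_0$, which completes the proof of (B).

Below $w_*$ the required cutoff is of order $\Lambda$, like the relaxation frequency. Above $w_*$ it is of order $\Lambda^2$. If $w<w_*<100w$, a hundredfold pump power therefore multiplies the required bandwidth by a factor of order $\Lambda$, which is unbounded. The estimate of Ref.~\cite{lange} follows the relaxation frequency and misses the coupling rate $c$.

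Equation~(\ref{a12}) shows how to do better. With one stage, $\omega$ enters $a_2$ only multiplied by the small damping $d_1$. A second stage adds the term $\omega^2$. The next statement holds for the general model (\ref{model}) with $D=2N-2$, and for identical modes with $D=2$.

(C) \emph{Suppose that $Q_x$ and $Q_y$ have no common root and that $r\ge D$. Stabilizing gains for the cascade (\ref{loop}) exist if and only if}
\begin{equation}
\tfrac12r(r-1)\omega^2+rd_1\omega+d_2>0. \label{cascade}
\end{equation}
\emph{If this fails, the state is not stabilized by any strictly proper linear controller of order at most $r$ whose poles have modulus at most $\omega$.}

To see this, consider the linear map $(p_x,p_y)\mapsto p_xQ_x+p_yQ_y$ on the $2r$-dimensional space of gains. Since the $Q_*$ are coprime, its kernel consists of the pairs $(PQ_y,-PQ_x)$ with $\deg P<r-D$. The image therefore has dimension $r+D$ and contains every polynomial of degree below $r+D$. Thus $F$, which has degree $r+D+2$, can be any monic polynomial with the prescribed $a_1,a_2$. If $a_2>0$, choose
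\[
F=(\lambda^2+b_1\lambda+b_2)(\lambda+t)^{r+D},
\]
with $b_1,b_2$ fixed by matching $a_1,a_2$. As $t\to0$ they tend to $a_1,a_2>0$, so $F$ is Hurwitz for small $t>0$. The gains follow from the linear equation (\ref{F}).

For the converse, any strictly proper controller of order $r'\le r$ leads to Eq.~(\ref{F}) with some $R=\lambda^{r'}+\rho_1\lambda^{r'-1}+\rho_2\lambda^{r'-2}+\dots$ and with $\deg p_*<r'$. The bound on the poles gives $|\rho_1|\le r\omega$ and $|\rho_2|\le r(r-1)\omega^2/2$. Its coefficient $a_2=\rho_2+d_1\rho_1+d_2$ is thus at most the left side of Eq.~(\ref{cascade}). This proves (C).

For every $\omega>0$, condition (\ref{cascade}) holds once $r$ is large enough. We now check the hypothesis on common roots. For identical modes, Eq.~(\ref{span}) shows that a common root occurs only if $z+\sigma^2=0$, and that it is then the stable root $-\sigma$. In that case $\lambda+\sigma$ divides $\Delta$ by Eq.~(\ref{q}), and the argument above applies to $F/(\lambda+\sigma)$ with $D=1$. The fixed coefficients are then $a_1-\sigma$ and $a_2-\sigma(a_1-\sigma)$, and both are positive for large $r$. Hence \emph{every steady state of the identical-mode laser with all modes lasing can be stabilized with any cutoff, whatever the pump power.}

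For nonidentical modes, fix $g$ and $w$ and use the steady values $I_k,G_k$ as parameters in place of $\kappa_k,\gamma_k$. The resultant of $Q_x$ and $Q_y$ is a polynomial in $I_k$, $G_k$, $\beta$ and $\epsilon$. We show that it does not vanish identically. Take $\beta=\epsilon=0$ and $I_k=1$, with distinct $G_k>0$ such that those of the $x$ modes lie below those of the $y$ modes. With $\xi=\lambda^2+2\lambda$, we get $\Delta=\prod_k(\xi+G_k)$ and
\[
Q_x=\Delta\sum_{k\in x}\frac{\gamma_k}{\xi+G_k}.
\]
The $N-1$ roots of $Q_x$ in $\xi$ are the $n$ points $-G_k$ of the $y$ modes and $m-1$ points strictly between consecutive $-G_k$ of the $x$ modes. For $Q_y$ the roles are exchanged, so no root is shared. Statement (C) therefore applies outside a proper algebraic set of parameters, for all $m,n\ge1$ and every crystal orientation. This includes the configuration $[1,1]$ with unequal modes, which was stabilized in the experiment \cite{lange} and for which $D=2$.

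For identical modes with $z+\sigma^2\ne0$, two stages need no minimal cutoff if $d_2\ge0$. Otherwise their exact threshold is
\begin{equation}
\omega_2=\sqrt{d_1^2-d_2}-d_1<c. \label{omega2}
\end{equation}
More generally, $d_2>-c^2$ shows that $r\ge1+\sqrt2\,c/\omega$ stages suffice. Equation~(\ref{steady}) gives $\kappa w>\epsilon\beta(X+Y)\max(X,Y)$, and so $c^2<\epsilon\kappa w/(2\beta)$. The cutoff needed by two stages is thus bounded by a constant times $\sqrt w$ at all pump powers. At fixed cutoff, so is the number of stages.

The advantage of two stages does not rest on diverging gains. In the limit used for (B), replace $\lambda$ by $\Lambda\lambda$ and put $\omega=\nu\Lambda$. Then $\Delta/\Lambda^4$ converges, while
\begin{align*}
Q_x/\Lambda^4&\to X(\lambda^2-\chi Y\lambda+bI),\\
Q_y/\Lambda^4&\to Y(\lambda^2-\chi X\lambda+bI).
\end{align*}
These limits are coprime because $X\ne Y$. The proof of (C) applies to the limiting problem for any $\nu>0$ with $\nu^2>\lim(c^2-\Omega_1^2-\Omega_2^2)/\Lambda^2$. By continuity, one fixed set of gains then works for all large $\Lambda$. Above $w_*$, the second stage lowers the required cutoff from order $\Lambda^2$ to at most order $\Lambda$.

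As an illustration we evaluate the exact formulas for $[m,n]=[1,2]$, $\beta=2/3$, $\kappa=6\times10^4$, $\epsilon=200$ and $\tau_f=230\,\mu$s. These values are not a fit to an experiment. They give $w_*\approx2.6$, and a cutoff of 300\,kHz corresponds to $\omega=433.5$. Equation~(\ref{T}) becomes
\[
49Y-99X=\tfrac23(Y^2-X^2)+\tfrac16XY.
\]
The solution with $X/Y=0.49$ has $Y=0.833$, $w=1.97$ and a relaxation frequency of 167\,kHz. It is unstable without control, since the coefficient of $\lambda$ in $\Delta$ is negative. At 300\,kHz one finds $a_2=5.44\times10^4$, $z=8.12\times10^3$ and
\[
V_2<0<\Phi_0=9.2\times10^{10}<V_3=1.6\times10^{11},
\]
so one stage suffices.

The solution $X=6$, $Y=15$ on the same branch has $w=17.85$, nine times larger. Scaling 300\,kHz by the square-root rule would suggest about 1\,MHz. Here, however, $d_1=34.5$ and $d_2=-2\,456\,702.5$, so for one stage $a_2>0$ alone demands 49\,MHz. The full criterion (\ref{crit}), with $\sigma=15.67$, $z=1.307\times10^5$ and $W=-1.543\times10^9$, raises this to 82\,MHz. By Eq.~(\ref{cascade}), two stages need only 1.06\,MHz, and six stages work at the original 300\,kHz.

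In practice the unknown values $s_*^0$ are removed by high-pass filters with a small cutoff $\omega_h$ \cite{lange}. The characteristic polynomial is then $(\lambda+\omega_h)(\lambda F+\omega_hR\Delta)$. For small $\omega_h$ its roots are close to those of $F$, together with $-\omega_h$ and $-\omega_hR(0)\Delta(0)/F(0)+O(\omega_h^2)$. All stabilizing loops found above therefore survive if $\Delta(0)>0$, as is the case for both states of the example. If $\Delta(0)<0$, the set points must be supplied, which is the known limitation of stable high-pass filters \cite{pyragas2002}.

Our results are local and concern the rate equations. They presuppose the steady state, whose mode configuration may change with the pump power. They do not bound the basin of attraction or the tolerance to noise and latency, and we expect these margins to shrink when many very slow stages are used. Controllers with delay lines \cite{ahlborn2004} have infinite order and lie outside the optimality statement in (C).

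In conclusion, we have found the exact condition under which proportional feedback through one low-pass filter stabilizes an intracavity frequency-doubled laser with identical modes. The required bandwidth rises by a factor of order $\Lambda$ once the coupling rate exceeds the difference of the two relaxation frequencies. A second filter stage brings it back to the scale of these frequencies with bounded gains. Further stages lower it below any prescribed value, at the optimal rate for their number, and the method extends to generic nonidentical modes. The two-stage loop needs the same two detectors as the existing experiments and can be tested directly on them.

\end{document}
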